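# The Visibility Graphs of Fractional Brownian Motion Violate Barthelemy's Conjecture Exactly for $H<1/3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barthelemy conjectured that the degree exponent $\gamma$, the betweenness exponent $\delta$ and the betweenness-degree exponent $\eta$ of a scale-free network obey $\eta\le2$ and $\delta\ge(\gamma+1)/2$. Masoomy and Najafi reported numerical violations in visibility graphs. We determine the two betweenness exponents of these graphs rigorously, with bounds that match up to logarithms. For fractional Brownian motion with any Hurst exponent $H$ we prove $\delta=2$ and $\eta=1/H-1$, so both inequalities fail exactly when $H<1/3$. For symmetric stable Lévy walks with index $1<\alpha<2$ we prove $\delta=2$ and $\eta=1$, so both hold. The relation $\eta=(\gamma-1)/(\delta-1)$ is valid in all these cases, although the relative fluctuations of betweenness at given degree diverge. The proof rests on a spiral arrangement of peaks, present at every scale, that shortest paths cannot bypass.

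---

The nodes of a network are commonly ranked by their degree $k(v)$ or by their betweenness

$$b(v)=\sum_{s\ne v\ne t}\frac{\sigma_{st}(v)}{\sigma_{st}},\tag{1}$$

where $\sigma_{st}$ counts the geodesics (shortest paths) from $s$ to $t$ and $\sigma_{st}(v)$ counts those containing $v$. A scale-free network is described by three exponents: $p(k)\propto k^{-\gamma}$, $p(b)\propto b^{-\delta}$, and a mean betweenness proportional to $k^\eta$ at degree $k$. If $b$ is nearly a function of $k$, they satisfy the hyperscaling relation [1]

$$\eta=\frac{\gamma-1}{\delta-1}.\tag{2}$$

Goh *et al.* proposed that $\delta$ takes only a few universal values [2]. Barthelemy argued instead that it varies, subject to [3]

$$(\mathrm{CI}):\ \eta\le2,\qquad(\mathrm{CII}):\ \delta\ge\frac{\gamma+1}{2}.\tag{3}$$

His argument assumes that the branches at a node have comparable sizes. Calculations for growing trees [2] and fractal trees [4] already give values of $\delta$ that can conflict with CII.

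The visibility graph (VG) of a series $(X_t)$ has the times as its vertices [5]. Two times $u<w$ are adjacent, written $u\sim w$, when

$$X_v<X_u+\frac{v-u}{w-u}(X_w-X_u)\quad\text{for all }u<v<w.\tag{4}$$

For fractional Brownian motion, a heuristic argument gave $\gamma=3-2H$ [6], and simulations gave other linear fits [7,8]. Masoomy and Najafi [8] measured the betweenness exponents. They found CI violated for $H\lesssim0.5$, CII satisfied for all $H$, and Eq. (2) violated for all $H$. They also found violations for a sandpile model and none for Lévy walks. We know of no derivation of $\delta$ or $\eta$ for any of these VGs.

Here we derive both exponents for two of their three models:

- *Fractional Brownian motion* (FBM), for every $0<H<1$.
- *Lévy walks*, for every step index $1<\alpha<2$.

***The models and the result:***

The series is indexed by $\mathbb Z$, with $X_0=0$. FBM is the centered Gaussian process with $\mathbb E(X_t-X_u)^2=|t-u|^{2H}$. The Lévy walk takes one independent symmetric $\alpha$-stable step per unit time. Put

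$$(\nu,\zeta)=(H,H)\ \text{ for FBM},\qquad(\nu,\zeta)=(1/\alpha,\,1/2)\ \text{ for the Lévy walk}.$$

Each series is the restriction to $\mathbb Z$ of a $\nu$-self-similar process with stationary increments, whose law is invariant under $t\mapsto-t$. Almost surely no three of its points are collinear.

Let $G$ be the VG on $\mathbb Z$. The VG of $X_1,\dots,X_N$ is its induced subgraph $G_N$. We write $k$ and $b$ for the degree and betweenness in $G_N$ of a uniformly chosen vertex. Probabilities average over the vertex and the series. Positive constants $c,C$ depend only on $H$ or $\alpha$ and may change from line to line. We write $A\approx A'$ if $(\log K)^{-C}\le A/A'\le(\log K)^C$.

**Theorem.** *For integers $C\le n\le cN$,*

$$\frac cn\le\mathbb P(b\ge nN)\le\frac{C\log^2n}{n}.\tag{5}$$

*Moreover, there is a constant $\kappa$ such that the degree bin $\mathcal B_K=\{K\le k\le K(\log K)^\kappa\}$ satisfies, for $K\ge C$ and $N\ge K^{1/\zeta}(\log K)^C$,*

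$$\mathbb P(k\ge K)\approx\mathbb P(\mathcal B_K)\approx K^{1-1/\zeta},\tag{6}$$

$$(\log K)^{-C}\le\frac{\mathbb E[b\mid\mathcal B_K]}{NK^{1/\zeta-1}}\le(\log N)^C,\tag{7}$$

$$\mathbb P\big(b\ge NK^{1/\zeta}\mid\mathcal B_K\big)\approx K^{-1}.\tag{8}$$

Reading off the exponents, with $\eta$ measured at $K=N^a$ for any $0<a<\zeta$, gives:

| | $\gamma$ | $\delta$ | $\eta$ | CI and CII |
|---|---|---|---|---|
| FBM | $1/H$ | $2$ | $1/H-1$ | both hold if $H\ge1/3$; both fail if $H<1/3$ |
| Lévy walk | $2$ | $2$ | $1$ | both hold |

The main results are (5), (7) and (8). The degree estimate (6) is an input to the last two, and we prove it because the heuristic formula of [6] cannot serve this purpose. Behind it lies Molchan's persistence exponent $1-H$ [9]. Bounding persistence probabilities by counting records is an idea taken from [10].

The probabilistic estimates needed are Lemmas 1 and 3 below, proved in the Supplemental Material. The rest of the proof is given here.

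***The upper bound on betweenness:***

The *hull* of an interval $J$ is the least concave majorant of the series on $J$. Let $h(J)$ be its number of vertices. Consecutive hull vertices are adjacent, so the graph distance satisfies $d(s,t)<h([s,t])$.

We also use the X-property of visibility graphs, which Froese and Renken applied to shortest paths [11]: if $p<q<r<s$, $p\sim r$ and $q\sim s$, then $p\sim s$. Indeed, the two chords cross, and the broken line from $p$ to $s$ through the crossing separates the series from the chord $ps$. It has the following consequence.

**(X)** If $a\sim a'$, and a vertex of $(a,a')$ is adjacent to $z\notin(a,a')$, then $z$ is equal or adjacent to $a$ or $a'$.

**Lemma 1.** *For $m\ge2$ and $K\ge C$:*

*(a) $\mathbb E\,h([0,m])\le C\log^2m$.*

*(b) The probability that $0$ has a neighbor $t$ in $G$ with $|t|>m$ is at most $Cm^{-c}$.*

*(c) The probability that $0$ has degree at least $K$ in $G$ is at most $K^{1-1/\zeta}(\log K)^C$.*

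Fix $m\ge4$ and write $b(v)=b_1(v)+b_2(v)$, where $b_1$ collects the pairs in (1) with $\min(|s-v|,|t-v|)\le m$.

To bound $b_1$, take a geodesic from $s$ to $t$ and put $J=[s-m,s+m]\cap[1,N]$. If $t\in J$, the geodesic has at most $h([s,t])$ vertices. Otherwise, let $w$ be its last vertex in $J$ and $z$ the next vertex. Either $w$ is a hull vertex of $J$ or it lies between two consecutive ones. By (X), $z$ is adjacent to a hull vertex in both cases. Going from $s$ to $\min J$, along the hull, and then to $z$ shows that

$$d(s,z)\le h([\min J,s])+h(J).$$

The right side therefore bounds the number of vertices of the geodesic in $J$. Neither bound depends on the choice of geodesic. Summing over pairs and using Lemma 1(a), we obtain

$$\mathbb E\,b_1\le CN\log^2m,\qquad\mathbb E\,b\le CN\log^2N,\tag{9}$$

where the second bound is the case $m=N$.

To bound $b_2$, suppose that $J=[v-m,v+m]\subset[1,N]$ and $b_2(v)>0$. We claim that either a hull vertex of $J$ lies within time $\sqrt m$ of $v$, or $v$ has an edge longer than $\sqrt m$.

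If the first alternative fails, $v$ lies between consecutive hull vertices $a,a'$, both farther than $\sqrt m$ from it. Take a geodesic through $v$ with both endpoints outside $J$. Consider its maximal run of consecutive vertices in $(a,a')$ containing $v$, and let $z,z'$ be the vertices just before and after the run. By (X), $d(z,z')\le3$, so the run has at most two vertices. Thus $v$ is adjacent to $z$ or $z'$, which proves the claim.

Put $r=\lfloor m/2\rfloor$. In the first alternative, some $u$ with $|u-v|\le\sqrt m$ is a hull vertex of $[u-r,u+r]$. Every $u\in[0,r]$ with this property is a hull vertex of $[0,r]$. By stationarity, a given $u$ therefore has the property with probability at most $\mathbb E\,h([0,r])/(r+1)$. Lemma 1(a,b) now gives

$$\mathbb P(b_2>0)\le\frac{2m}{N}+\frac{C\log^2m}{\sqrt m}+Cm^{-c}.$$

Choose $m$ to be a large fixed power of $n$. If $N\ge m^2$, this probability is at most $C/n$, and we apply Markov's inequality to $b_1$. If $N<m^2$, we apply it to $b$ itself. In both cases (9) yields the upper bound in (5), for every $N$.

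***Spirals and the lower bound:***

A lower bound requires vertices that geodesics cannot avoid. We obtain them from eleven narrow towers of increasing height, placed on alternating sides of a valley.

Fix $\theta\in(0,1/100]$ and an integer $L\ge1/\theta$. For $1\le j\le11$ put

$$\ell_j=10^jL,\qquad Z_j=\{x:|x-(-1)^j\ell_j|\le1\},\qquad D=2\ell_{11},$$

$$f(x)=\sum_{j=1}^{11}j\,\big(1-|x-(-1)^j\ell_j|\big)_+.$$

Given a center $o$ and an integer scale $n$, label the vertex $o+nx$ by $x\in\mathbb Z/n$, and set $Y(x)=n^{-\nu}(X_{o+nx}-X_o)$. This rescaling preserves visibility. We call $|x|\le D$ the *window*, and say that the series forms a *spiral* if:

- **(S1)** $|Y-f|\le0.1$ in the window, and $Y(x)\le|x|/D$ outside it.
- **(S2)** Each $Z_j$ contains a vertex $T_j$, its *top*, such that $Y(x)<Y(T_j)-\theta|x-T_j|$ for all other vertices $x\in Z_j$.

Then $|Y(T_j)-j|\le0.1$. For $j\ge2$, let $I_j$ be the closed interval between $T_{j-1}$ and $T_j$. These intervals increase with $j$.

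A *rung* of $Z_j$ is a vertex $u\in Z_j$ with $|u|\le|T_j|$ and $Y(u)\ge j-0.7$, such that $Y(x)<Y(u)-\theta|x-u|$ for all vertices $x\in Z_j$ nearer to the origin. The top is a rung.

**Lemma 2.** *Suppose the series forms a spiral whose window lies in $[1,N]$.*

*(a) Every rung of $Z_j$ is adjacent to every rung of $Z_{j+1}$ for $j\le10$, and $T_j\sim T_{j+2}$ for $j\le9$.*

*(b) For $2\le j\le10$, every vertex of $I_j\setminus\{T_j\}$ has all its neighbors in $I_{j+1}$.*

*(c) Every geodesic of $G_N$ from the interior of $I_2$ to the complement of $I_9$ contains one of $T_1,\dots,T_9$.*

*Proof.* (a) In each case the chord rises toward the higher tower, by at most $2.2$ over a distance of at least $100L$. Its slope is thus less than $\theta$. Intermediate vertices in the higher tower lie below it by the rung condition. All other intermediate vertices are lower than the lower endpoint. In $Z_j$ this follows from the rung condition or (S2), and elsewhere from $Y\le j-0.9$.

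(b) For $2\le j\le11$, draw the line $\Lambda$ through $(T_j,Y(T_j))$ that rises with slope $1/(2\ell_j)\le\theta$ in the direction from $T_{j-1}$ to $T_j$. On the half-line from $T_{j-1}$ through $T_j$, all vertices other than $T_j$ lie strictly below $\Lambda$:

- In $Z_j$, this follows from (S2).
- In $I_j\setminus Z_j$, we have $Y\le j-0.9$, while $\Lambda\ge j-0.7$ because $I_j$ has length at most $1.2\ell_j$.
- In a farther tower $Z_{j+2r}$, we have $\Lambda\ge j-0.1+0.45\cdot100^r>j+2r+0.1$.
- At the other points of the window beyond $Z_j$, we have $Y\le0.1$.
- Outside the window, $\Lambda(x)>|x|/(2\ell_j)\ge|x|/D$.

Hence no edge from $I_j\setminus\{T_j\}$ passes beyond $T_j$. Applying this for $j$ and for $j+1$ proves (b).

(c) Suppose a geodesic avoids these tops. Let $z$ be its first vertex outside the interior of $I_2$, and $z'$ its first vertex outside the interior of $I_9$. By (b), $z\in I_3$. Since $z'$ is not a top, $z'\notin I_9$. By (b) again, the geodesic needs at least seven steps from $z$ to $z'$.

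On the other hand, (a) gives $T_1\sim T_2$ and $T_8\sim T_9$. By (X), $z$ is adjacent to $T_1$ or $T_2$, and $z'$ to $T_8$ or $T_9$. By (a), these tops are joined by a path of at most four steps. So $d(z,z')\le6$, a contradiction. ∎

**Lemma 3.** *One can choose $\theta$, $L$ and $p>0$ so that, for every center and all large $n$, the following holds with probability at least $p$. The series forms a spiral, every $Z_j$ has at least $n^\zeta/\log n$ rungs, and $T_1,\dots,T_9$ have degree at most $n^\zeta\log^2n$.*

*Proof of the Theorem.* For $N\ge Cn$, place at least $cN/n$ disjoint windows in $[1,N]$. Call a window *good* if the event of Lemma 3 occurs there. The expected number of good windows is at least $cN/n$; no independence is needed.

In a good window, the interior of $I_2$ has at least $100n$ vertices, and at least $N/2$ vertices of $G_N$ lie outside $I_9$. Lemma 2(c) gives

$$\sum_{j=1}^9b(T_j)\ge50nN.$$

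One of these tops therefore has $b\ge nN$. This proves the lower bound in (5).

Given a large $K$, take the least $n\ge2$ with $n^\zeta/\log n\ge K$. Then $n\ge K^{1/\zeta}$ and $n\approx K^{1/\zeta}$. By Lemma 2(a), a good window contains at least $K$ rungs of degree at least $K$. Hence $\mathbb P(k\ge K)\ge cK/n$, which matches Lemma 1(c) up to logarithms. Since $1/\zeta>1$, a sufficiently large $\kappa\ge4$ makes

$$\mathbb P\big(k>K(\log K)^\kappa\big)\le\tfrac12\,\mathbb P(k\ge K).$$

This proves (6).

The tops $T_1,\dots,T_9$ of a good window have degrees between $K$ and $n^\zeta\log^2n\le K\log^4K$. Consequently

$$\mathbb P(\mathcal B_K,\ b\ge nN)\ge c/n.\tag{10}$$

Together with (9), this gives $cN\le\mathbb E[b\,\mathbf 1_{\mathcal B_K}]\le CN\log^2N$. Dividing by (6) proves (7). Dividing (10) and the upper bound in (5) by (6) proves (8). ∎

***Fluctuations and comparison with simulations:***

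Equations (7) and (8) imply

$$\frac{\mathbb E[b^2\mid\mathcal B_K]}{\mathbb E[b\mid\mathcal B_K]^2}\ge\frac{K}{(\log N)^C}.\tag{11}$$

About one vertex in $K$ of the bin carries at least about $K$ times the mean load. This proves that the large $b$-$k$ fluctuations observed for FBM in [8] exist, and shows that the Lévy walk has them too. They do not invalidate Eq. (2).

The exceptional vertices in (8) have $b\ge NK^{1/\zeta}$. The exponent $1/\zeta$ exceeds $2$ exactly for FBM with $H<1/2$, which is the threshold reported in [8]. We have not shown that these vertices account for the fits made there at $N\le16000$. Our constants are large, and the theorem concerns asymptotic exponents.

To conclude, Barthelemy's conjecture fails for the VGs of FBM precisely when $H<1/3$, that is, when $\gamma>3$. In that range CII fails together with CI, while hyperscaling holds for every $H$. The exponent $\delta=2$ is common to all the series considered. We do not treat the sandpile model or Lévy walks with $\alpha\le1$. Also, the upper bound in (7) contains $\log N$, so it does not determine the limit $N\to\infty$ at fixed $K$. The lower bound, which is the one that refutes CI, is uniform in $N$.

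---

## Supplemental Material

We prove Lemmas 1 and 3, first for FBM and then for the Lévy walk. By time reversal, it suffices to count neighbors on the right.

Both proofs of Lemma 3 use the following observation. Moving outward from the inner end of $Z_j$, let

$$W(x)=Y(x)-\theta\cdot(\text{distance from }x\text{ to the inner end}).$$

In a spiral, $W$ starts at a value at most $0.1$ and reaches at least $j-0.2$ at $T_j$. Every strict record of $W$ above $j-0.7$ that occurs no later than $T_j$ is a rung.

***Gaussian tools:***

Let $B$ be FBM on $\mathbb R$, and let $g$ be piecewise linear and compactly supported. By the spectral representation of $B$, the function $g-g(0)$ lies in its Cameron–Martin space, with squared norm

$$\|g\|^2=c_H\int|\hat g(\omega)|^2|\omega|^{2H+1}\,d\omega.\tag{SM1}$$

This is finite because $\hat g(\omega)=O(\omega^{-2})$ and $H<1$. For $g(0)=0$, the Cameron–Martin formula [12] states that

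$$\mathbb P(B-g\in E)=\mathbb E\big[\mathbf 1_E(B)\,e^{-\xi(g)-\|g\|^2/2}\big],\tag{SM2}$$

where $\xi(g)$ is linear in $g$ and centered Gaussian with variance $\|g\|^2$.

We also need a bound on threshold crossings. Let $\beta_1,\dots,\beta_m$ be thresholds, with $\beta_t$ determined by $(X_u)_{u<t}$. Let $R$ count the times with $X_t>\beta_t$, and let $O=\sum_t(X_t-\beta_t)_+$ be the total overshoot. For each fixed $A$, outside an event of probability $2m^{-A}$,

$$R\le C_A\big(O\sqrt{\log m}+\log m\big).\tag{SM3}$$

To prove this, note that given the past, $X_t$ is Gaussian with a fixed variance $\sigma_0^2$. This variance is positive by the Kolmogorov–Szegő formula, since the spectral density of the increments has an integrable logarithm. Let $\chi_t$ and $y_t$ be the standardized values of $X_t$ and $\beta_t$.

Put $\lambda=C_A\sqrt{\log m}\ge1$. Outside probability $m^{-A}$, all $\chi_t\le\lambda$, so all crossings have $y_t\le\lambda$. The Gaussian hazard rate is at most $3\lambda$ on $(-\infty,\lambda+1/\lambda]$. Therefore

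$$\mathbb P(\chi>y+1/\lambda\mid\chi>y)\ge c_0:=e^{-3}\qquad(y\le\lambda).$$

Let $R_0$ count the crossings with $y_t\le\lambda$, and $R_1$ those among them with overshoot at least $\sigma_0/\lambda$. Since $e^{c_0/2}\big(1-c_0(1-e^{-1})\big)\le1$, successive conditioning gives $\mathbb E\,e^{c_0R_0/2-R_1}\le1$. So $c_0R_0/2\le R_1+A\log m$ outside probability $m^{-A}$. Finally $R_1\le\lambda O/\sigma_0$, which proves (SM3).

***Proof of Lemma 1 for FBM:***

*Part (a).* Let $r\ge2$ and $\lambda^2=2\log r$. If $0$ is a hull vertex of $[-r,r]$, there is a slope $\rho$ with $X_t\le\rho t$ for $|t|\le r$. Taking $t=\pm r$ shows that $|\rho|\le\lambda r^{H-1}$ outside probability $2/r$.

Round $\rho$ to a multiple $\rho'$ of $\mu=r^{H-1}/\lambda$. There are $O(\log r)$ possible values, and $X_t-\mu|t|\le\rho't$ for $|t|\le r$.

For fixed $\rho'$, the event $E=\{X_t\le\rho't\text{ for }|t|\le r\}$ has probability at most $1/(r+1)$. Indeed, its translates to $0,\dots,r$ are equally likely, and they are almost surely disjoint because $X_t-\rho't$ has a unique maximum on $[0,r]$.

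On $[-r,r]$, the function $\mu|t|$ equals $g-g(0)$ for $g=-\mu(r-|t|)_+$. By (SM1), $\|g\|^2=C\mu^2r^{2-2H}=C/\lambda^2$. Equation (SM2) and Hölder's inequality with exponent $\lambda^2$ bound the probability of the shifted event by

$$\mathbb P(E)^{1-1/\lambda^2}\,e^{\lambda^2\|g\|^2/2}\le C/r.$$

So $0$ is a hull vertex of $[-r,r]$ with probability at most $C\log r/r$. Summing over $u\in[0,m]$, with $r=\min(u,m-u)$, proves (a).

*Parts (b) and (c).* Now take $\lambda=C_A\sqrt{\log m}$, so that $|X_t|\le\lambda t^H$ for $1\le t\le m$ outside probability $m^{-A}$.

Put $M_t=\max_{1\le u\le t}X_u/u$. A vertex $t\ge2$ is adjacent to $0$ exactly when $X_t>tM_{t-1}$, and the overshoot is then $t(M_t-M_{t-1})$. On the event above, $M_m-M_t\le2\lambda t^{H-1}$, so

$$O=\sum_{t=2}^mt(M_t-M_{t-1})\le2\sum_{t=1}^{m-1}(M_m-M_t)\le C\lambda m^H.$$

By (SM3), outside probability $Cm^{-A}$,

$$\#\{t\sim0:|t|\le m\}\le C_A\,m^H\log m.\tag{SM4}$$

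Next put $\rho=\lambda m^{H-1}$, with $A=1$ and $C_A$ large. The probability that $X_j\ge\rho j$ for some $j>m$ is at most

$$\sum_{j>m}e^{-\lambda^2(j/m)^{2-2H}/2}\le Cm\,e^{-\lambda^2/2}\le C/m.$$

If this does not happen, a neighbor $j>m$ of $0$ forces $X_t<\rho t$ for $1\le t\le m$. By time reversal and stationarity, the probability of the latter event is at most the probability that $X_t+\rho t$, started at time $0$, has a strict record at any given $u\in[1,m]$.

The total overshoot of these records is at most $2\lambda m^H$ outside probability $1/m$. By (SM3), their expected number is at most $Cm^H\log m$. Averaging over $u$ gives

$$\mathbb P(0\text{ has an edge longer than }m)\le Cm^{H-1}\log m.\tag{SM5}$$

This proves (b). For (c), combine (SM4) and (SM5), with $A=1$ and the largest $m$ such that $C_Am^H\log m<K$. ∎

***Proof of Lemma 3 for FBM:***

Take $\theta=1/100$ and $L=100$. By self-similarity, $Y$ has the law of $B$ restricted to $\mathbb Z/n$. Let $E$ be the set of paths that are within $0.05$ of $f$ on $[-D,D]$ and below $|x|/D$ elsewhere.

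The process $B$ is a centered Gaussian element of the separable Banach space of continuous functions that are $o(|x|)$ at infinity, with norm $\sup_x|y(x)|/(1+|x|)$. Every ball about $0$ therefore has positive probability [12]. By (SM2), so does every ball about $f$. The set $E$ contains such a ball, so $p_0=\mathbb P(B\in E)>0$.

This gives (S1). To obtain (S2) as well, we sharpen each maximum by adding a tent centered at it. Let $E_\tau\subset E$ consist of the paths whose unique maximizer on $Z_j\cap\mathbb Z/n$ is $\tau_j$, for each $j$. Put

$$\varphi_a(x)=\theta(3-|x-a|)_+,\qquad g_\tau=\sum_{j=1}^{11}\varphi_{\tau_j}.$$

Every path in $E_\tau+g_\tau$ satisfies (S1), and satisfies (S2) with $T_j=\tau_j$. In particular these sets are disjoint for different $\tau$.

By (SM1), $\|g_\tau\|\le C$. The inequality $|1-e^{i\omega h}|^2\le C|\omega h|^{1-H}$ also gives

$$\|\varphi_a-\varphi_{a'}\|^2\le C|a-a'|^{1-H}.$$

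Dudley's entropy bound [12] then shows that $\sup_a|\xi(\varphi_a)|$, taken over $a\in\bigcup_jZ_j$, has finite mean. Choose $C'$ so that this supremum exceeds $C'$ with probability at most $p_0/2$. By (SM2),

$$\mathbb P(\text{spiral})\ge\sum_\tau\mathbb E\big[\mathbf 1_{E_\tau}(B)\,e^{-\xi(g_\tau)-\|g_\tau\|^2/2}\big]\ge\frac{p_0}{2}\,e^{-11C'-C}.$$

This bound does not depend on $n$.

With probability tending to one, all increments of $X$ in the window are at most $C\sqrt{\log n}$ in absolute value. In a spiral, $W$ then needs at least $cn^H/\sqrt{\log n}$ records to climb from $j-0.7$ to $j-0.2$. This supplies the rungs.

By (SM4) with $A=2$ and a union bound, with probability tending to one every vertex of the window has at most $Cn^H\log n$ neighbors in the window. By Lemma 2(b), whose proof applies in $G$, the tops $T_1,\dots,T_9$ have no other neighbors. ∎

***Proof of Lemma 1 for the Lévy walk:***

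We use three classical facts, due to Sparre Andersen and Spitzer, about walks with independent, identically distributed, continuous steps.

- **(F1)** For $1\le j\le m$, the expected number of hull faces on $[0,m]$ with length $j$ and slope in a set $S$ is $j^{-1}\mathbb P(X_j/j\in S)$ [13].
- **(F2)** $\mathbb P(0\sim j)=1/j$. This is (F1) with $m=j$.
- **(F3)** The probabilities $q_m=\mathbb P(X_t\le\rho t\text{ for }1\le t\le m)$ satisfy $\sum_{m\ge0}q_mz^m=\exp\sum_{t\ge1}z^t\,\mathbb P(X_t\le\rho t)/t$ for $0<z<1$ [14].

Part (a) follows at once from (F1).

Let $n\ge2$ and $0\le\rho\le n^{\nu-1}$. Since $X_1$ has a bounded symmetric density, $\mathbb P(X_t\le\rho t)\le\frac12+C(t/n)^{1-\nu}$. Taking $z=1-1/n$ in (F3), and using that $q_m$ decreases, gives

$$\sum_{m<n}q_m\le C\sqrt n,\qquad q_n\le C/\sqrt n.\tag{SM6}$$

For (b), take $m\ge4$, $n=\lfloor\sqrt m\rfloor$ and $\rho=n^{\nu-1}$. A neighbor of $0$ beyond $m$ requires either $X_t\le\rho t$ for all $1\le t\le n$, or $\sup_{j\ge m}X_j/j\ge\rho$. The first event has probability at most $C/\sqrt n$. By the maximal inequality for the reverse martingale $X_j/j$, the second has probability at most

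$$\frac{\mathbb E|X_m|}{m\rho}=C(n/m)^{1-\nu}.$$

This proves (b), because $\nu<1$.

By (F2), the expected number of neighbors within time $m$ is at most $C\log m$. Hence the degree is at least $K$ with probability at most $Cm^{-c}+C\log m/K$. Taking $m$ to be a large power of $K$ proves (c). ∎

***Proof of Lemma 3 for the Lévy walk:***

A real Lévy process of unbounded variation stays in any neighborhood of $0$, on any bounded time interval, with positive probability [15]. For $\alpha>1$ this applies to the stable process plus any linear drift. By independence of increments, the stable process therefore follows any continuous piecewise linear path starting at $0$, to any prescribed accuracy, with positive probability.

*Existence of the spiral.* Thus the increments of $Y$ from the inner end of $Z_j$ follow $f$ to within $10^{-3}$ with probability at least some $p_1>0$, independent of $n$ and $L$. By (F1), the hull of $Z_j$ has a face of rescaled slope in $[-\theta,\theta]$ with probability at most

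$$\sum_{i\le2n}\frac{C\theta}{i}\Big(\frac in\Big)^{1-\nu}\le C'\theta.$$

When there is no such face, the maximum on $Z_j$ satisfies (S2). Fix $\theta\le1/100$ with $C'\theta<p_1/2$, and put $L=\lceil1/\theta\rceil$.

On each remaining interval of $[-D,0]$ and $[0,D]$, require the increments of $Y$ from its inner end to stay within $10^{-3}$. Beyond $\pm D$, require the increment over each further distance $y$ to be at most $1/2+y/D$. The last requirement has positive probability: use the support property on a long initial interval and the strong law of large numbers afterwards.

All these events involve disjoint sets of steps, and their probabilities are bounded below uniformly in $n$. Together they imply (S1) and (S2).

*The rungs.* Let $u_0$ be the first vertex, moving outward from the inner end of $Z_j$, at which $W>j-0.7$. This is a stopping time. The subsequent waiting times between strict records of $W$ are independent copies of a variable $\tau$ with $\mathbb P(\tau>m)=q_m$, for $\rho=\theta n^{\nu-1}$.

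By (SM6), $\mathbb E\min(\tau,n)\le C\sqrt n$. Markov's inequality shows that the next $\lceil\sqrt n/\log n\rceil$ records take at most $n/\sqrt{\log n}$ steps, with probability tending to one.

In a spiral, $f\le j-0.6+2\theta$ at the vertex preceding $u_0$, whereas $f(T_j)\ge j-0.2$. Since $f$ is $11$-Lipschitz, $T_j$ lies at least $cn$ steps beyond $u_0$. For large $n$, all these records are therefore rungs.

*The degrees of the tops.* Call $v$ a *peak* if $X_v$ exceeds all other values within time $n$. The tops of a spiral are peaks. By (SM6) with $\rho=0$, the left half of the peak condition has probability at most $C/\sqrt n$. It is independent of the number of right neighbors of $v$ in the window, whose mean is at most $C\log n$ by (F2). The same holds with the two sides exchanged.

Summing over all peaks in the window, the expected total number of their neighbors in the window is at most $C\sqrt n\log n$. With probability tending to one, this total is at most $\sqrt n\log^2n$. By Lemma 2(b), it bounds the degrees of $T_1,\dots,T_9$. ∎
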